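\documentclass[journal,draftcls,onecolumn,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathsf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\bb}{\bar\beta}

\begin{document}

\title{\Large\bfseries An Entropy Power Inequality for Arbitrary Channels
and Sharp Finite-Sample Bounds for Estimation in Impulsive Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Cramer-Rao bound needs a finite variance and a smooth likelihood.
Impulsive noise removes the first, and signal-dependent noise may remove the
second. Logarithmic loss makes sense without either, but the general lower
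bounds known for it are asymptotic or hold only up to constants.

We prove an entropy power inequality for arbitrary channels. It requires no
additive structure, no moments and no derivatives. As a consequence, let
$\{P_\theta\}_{\theta\in\R^d}$ be any model that is continuous in total
variation and whose parameter can be estimated with a uniformly tight error.
Then the minimax Kullback-Leibler risk of learning $P_\theta$ from $n$
observations is at least $\frac d2\ln(1+\frac1n)$ for every $n$. Gaussian
noise attains the bound: no such model is easier than the Gaussian one at any
sample size.

For additive noise we show that $n$ times the entropy power of the posterior
decreases to the Cramer-Rao bound, and does so strictly unless the noise is
Gaussian. This is the counterpart in estimation theory of the monotonicity of
entropy in the central limit theorem.
\end{abstract}

\section{Introduction}

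Heavy-tailed noise arises whenever a receiver is exposed to many scattered
sources. The aggregate interference of a Poisson field of transmitters, for
instance, is alpha-stable~\cite{sousa,win} and has infinite variance. One
would like to know how well a parameter can be learned in such an
environment, and how the answer compares with the Gaussian one.

Suppose that $\theta\in\R^d$ is to be estimated from $X_j=\theta+N_j$,
$1\le j\le n$. The finite-variance theory rests on three facts:
\begin{itemize}
\item Performance is measured by the Mean Square Error (MSE).
\item The error covariance of an unbiased estimator is at least $(n\J)^{-1}$,
where $\J$ is the Fisher information matrix of the noise. Gaussian noise
attains this Cramer-Rao (CR) bound for every $n$.
\item The CR bound is sharpened by Stam's isoperimetric inequality for
entropies, which follows from the Entropy Power Inequality
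(EPI)~\cite{stam,dct}.
\end{itemize}

Fahs and Abou-Faycal~\cite{faf} set out to rebuild this theory for impulsive
noise. They replaced the MSE by the $\alpha$-power, which is defined through
the logarithmic loss of a stable density. They then derived a generalized
isoperimetric inequality and a generalized CR bound for one observation in
additive noise, and left the tightness of both open. A full account of the
fundamental limits should meet the following objectives:
\begin{itemize}
\item[1-] Use a quality measure that needs no moments and that remains
meaningful when the noise is not additive.
\item[2-] Give a lower bound that holds for general models and is attained at
every sample size.
\item[3-] Relate the finite-sample optimum to the classical CR bound.
\end{itemize}

For objective 1 we keep the logarithmic loss, but allow the estimator to
report any distribution. This leads to the minimax Kullback-Leibler (KL) risk
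$R_n$ of predicting a new observation from $n$ past ones. The literature on
objective 2 is then of three kinds:
\begin{itemize}
\item Asymptotic results. Rissanen~\cite{rissanen} bounded the cumulative risk
from below by $(\frac d2-o(1))\ln n$. Clarke and Barron~\cite{cb} and
Aslan~\cite{aslan} obtained finer expansions for smooth models.
\item Finite-sample results that either lose constants, as the metric entropy
bounds of~\cite{yb} do, or need a Fisher information, as Bayesian CR
bounds~\cite{aras} do.
\item Results for particular models. Liang and Barron~\cite{lb} found the
minimax procedure in location families. Its risk is $\frac d2\ln(1+\frac1n)$
for Gaussian noise, and its admissibility for heavy-tailed noise is studied
in~\cite{tm}. The same value is known to be a lower bound for Poisson
observations~\cite{lk}.
\end{itemize}

In connection with objective 3, the closest work is that of Kagan, Yu, Barron
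and Madiman~\cite{kybm}. For additive noise of finite variance, they showed
that $n$ times the variance of the Pitman estimator is non-increasing. Their
tool is the variance drop lemma, which also underlies the monotonicity of
entropy along sums due to Artstein, Ball, Barthe and Naor~\cite{abbn} and its
extension by Madiman and Barron~\cite{mb}. All of these results depend on the
additive structure. Our contributions are threefold:
\begin{enumerate}
\item \underline{An EPI for arbitrary channels}: Theorem~\ref{th:epi} shows
that, for a suitable prior, the reciprocal entropy power of the posterior is
fractionally superadditive over conditionally independent observations, up to
an explicit boundary term. The channels need only be continuous in total
variation.

\item \underline{A universal finite-sample bound}: Theorem~\ref{th:univ} gives
\[
R_n\ \ge\ \frac d2\ln\Big(1+\frac1n\Big),\qquad n\ge1,
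\]
for every continuous model on $\R^d$ whose parameter can be estimated with a
uniformly tight error. The constant is exact for each $n$ and $d$. To our
knowledge the bound is new even for scalar additive noise when $n\ge2$. For
additive noise and $n=1$ it is Shannon's EPI.

\item \underline{Monotone convergence to the CR bound}:
Theorem~\ref{th:mono} shows that in additive noise the normalized entropy
power of the posterior decreases to the CR bound, and that Gaussian noise is
the only case of equality. Corollary~\ref{co:alpha} turns this into a CR bound
for the $\alpha$-power which is tight for one observation in stable noise.
\end{enumerate}

The proof maps each posterior to a Gaussian and averages the maps. Transport
to Gaussians, with Jensen's inequality applied to the derivatives, is the idea
of Rioul's proof of the EPI~\cite{rioul}; averaging over subsamples comes
from~\cite{abbn,mb,kybm}. Outside additive models the maps are biased, and the
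main step is to remove the bias by choosing the prior. We do this one
dimension at a time with a fixed point theorem. The scheme is modeled on the
dimension descent of Schoen and Yau~\cite{sy} and on Gromov's use of
separating hypersurfaces in cubes~\cite{gromov}, but uses no result from those
works.

The paper is arranged as follows. Section~\ref{sec:risk} presents the quality
measure and two basic lemmas. Section~\ref{sec:epi} proves the generalized
EPI. Section~\ref{sec:cr} derives the performance bounds, and
Section~\ref{sec:con} concludes.

\section{The Predictive Risk, a Moment-Free Quality Measure}
\label{sec:risk}

Throughout, $X=(X_1,\dots,X_m)$ consists of observations in standard Borel
spaces that are independent given $\theta\in\Theta\subset\R^d$. The model is
\emph{continuous} if the law of each $X_j$ is a continuous function of
$\theta$ in total variation. For $S\subset[m]=\{1,\dots,m\}$ we write
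$X_S=(X_j)_{j\in S}$, and $X^n=X_{[n]}$. The standard normal density and
distribution function are $\varphi$ and $\Phi$.

\subsection{Definition and Properties}

\begin{definition}[Predictive Risk]
For Independent and Identically Distributed (IID) observations with law
$P_\theta$ and for $1\le n<m$, let
\[
R_{n,m}=\inf_q\,\sup_{\theta\in\Theta}\,
\E_\theta\,D\big(P_\theta^{\otimes(m-n)}\,\big\|\,q(\cdot|X^n)\big),
\qquad R_n=R_{n,n+1},
\]
where the infimum is over all Markov kernels $q$.
\end{definition}

Thus $R_{n,m}$ is the minimax redundancy of coding $m-n$ new observations
after seeing $n$. We use three standard properties.
\begin{itemize}
\item[(1)] \emph{It dominates a mutual information.} For any prior $\mu$ the
Bayes predictor minimizes the average risk, so
$R_{n,m}\ge I_\mu(\theta;X^m|X^n)$.
\item[(2)] \emph{Chain rule.} If $U-\theta-X$ is a Markov chain, then
\begin{equation}\label{eq:chain}
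I(\theta;X|X_S)=I(U;X|X_S)+I(\theta;X|X_S,U).
\end{equation}
Taking $U$ to be the label of a mixture shows that $I_\mu(\theta;X|X_S)$ is
concave in $\mu$.
\item[(3)] \emph{Gaussian value.} For additive Gaussian noise and
$\Theta=\R^d$, $R_{n,m}=\frac d2\ln\frac mn$~\cite{lb}.
\end{itemize}

\subsection{Gaussian Pivots}

Let $\cC$ be a collection of non-empty subsets of $[m]$, with weights
$\beta_S>0$ such that
\begin{equation}\label{eq:pack}
\sum_{S\ni j}\beta_S\le1\quad\text{for all }j,
\qquad \bb:=\sum_{S}\beta_S\ge1 .
\end{equation}
For a probability vector $\lambda$ on $\cC$, put
\[
c_S=\sqrt{\lambda_S\beta_S},\qquad
\Lambda(\lambda)=\frac12\sum_S\lambda_S\ln\frac{\beta_S}{\lambda_S}.
\]
Then $\sum_Sc_S\le\sqrt{\bb}$. By the log-sum inequality, for all real numbers
$a_S$,
\begin{equation}\label{eq:dual}
\min_\lambda\Big\{\sum_S\lambda_Sa_S-d\,\Lambda(\lambda)\Big\}
=-\frac d2\ln\sum_S\beta_Se^{-2a_S/d}.
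\end{equation}
The \emph{leave-one-out case} is the one where $m=n+1$, $\cC$ consists of the
subsets of size $n$, $\beta_S=\frac1n$ and $\lambda_S=\frac1{n+1}$.

\begin{lemma}[Pivot Inequality]\label{le:pivot}
Let $U$ be a real random variable and $Y$ a random element. For $S\in\cC$, let
$Y_S$ be a function of $Y$ and let $U_S=U+t_S(Y)$. Assume that $h(U|Y)$ and
all $h(U_S|Y_S)$ are finite. Let $F_S$ be the conditional distribution
function of $U_S$ given $Y_S$, and define
\[
g_S=\Phi^{-1}\big(F_S(U_S|Y_S)\big),\qquad G=\sum_Sc_Sg_S .
\]
Then $g_S$ is standard normal and independent of $Y_S$. For every $\tau>0$
with $\E G^2\le\tau^2$,
\begin{equation}\label{eq:pivot}
\sum_S\lambda_S\,h(U_S|Y_S)-h(U|Y)\ \ge\ \Lambda(\lambda)-\ln\tau .
\end{equation}
In the leave-one-out case, if $U$ has a positive density on $\R$ given $Y$,
equality forces each $g_S-g_{S'}$ to be a function of $Y$.
\end{lemma}

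\begin{proof}
The first assertion is the probability integral transform. Fix $Y=y$ and
regard $g_S$ and $G$ as functions of the value $u$ of $U$. Let $O_y$ be the
open interval on which all the $F_S$ lie in $(0,1)$; it contains $U$ almost
surely. On $O_y$ the $g_S$ are non-decreasing and locally absolutely
continuous, with $g_S'=f_S/\varphi(g_S)$, where $f_S=F_S'$. Hence
\[
\E\ln g_S'=\tfrac12\ln(2\pi e)-h(U_S|Y_S).
\]
The function $\tau^{-1}\varphi(G/\tau)\,G'$ has integral at most one over
$O_y$. Gibbs' inequality therefore gives
\[
h(U|Y)\le\tfrac12\ln(2\pi e\tau^2)-\E\ln G'.
\]
Since $G'=\sum_{\lambda_S>0}\lambda_S\sqrt{\beta_S/\lambda_S}\,g_S'$,
concavity of the logarithm yields
$\ln G'\ge\Lambda(\lambda)+\sum_S\lambda_S\ln g_S'$. The three relations
give~\eqref{eq:pivot}.

Under the last assumption $O_y=\R$. Equality in the concavity step then means
$g_S'=g_{S'}'$ almost everywhere, so $g_S-g_{S'}$ does not depend on $u$.
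\end{proof}

The next lemma is known; we include its proof for the equality case.

\begin{lemma}[Variance Drop~\cite{abbn,mb}]\label{le:drop}
Let $W_1,\dots,W_m$ be independent, and let $\psi_S$ be a centered square
integrable function of $W_S$. Then
\[
\E\Big(\sum_Sc_S\psi_S\Big)^2\le\sum_S\lambda_S\,\E\psi_S^2 .
\]
In the leave-one-out case, equality forces each $\psi_S$ to be a sum of
functions of one variable.
\end{lemma}

\begin{proof}
Let $\psi_S=\sum_{\emptyset\ne T\subset S}\psi_{S,T}$ be Hoeffding's
orthogonal decomposition. By the Cauchy-Schwarz inequality, the left side is
\[
\sum_T\E\Big(\sum_{S\supset T}c_S\psi_{S,T}\Big)^2
\le\sum_T\Big(\sum_{S\supset T}\beta_S\Big)
\sum_{S\supset T}\lambda_S\,\E\psi_{S,T}^2 .
\]
The first factor is at most one by~\eqref{eq:pack}. In the leave-one-out case
it is less than one when $|T|\ge2$.
\end{proof}

\section{A Generalized Entropy Power Inequality}
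\label{sec:epi}

In this section $\Theta=[-1,1]^d$ and all priors are finitely supported, so
every mutual information below is finite.

\begin{theorem}[EPI for Arbitrary Channels]\label{th:epi}
Consider a continuous model on $[-1,1]^d$, and let $(\cC,\beta)$
satisfy~\eqref{eq:pack}. Suppose that for each $S\in\cC$ there is an estimator
$\hat\theta_S(X_S)$ with
\begin{equation}\label{eq:v}
\E_\theta(\hat\theta_{S,k}-\theta_k)^2\le v
\qquad\text{for all }\theta\text{ and }1\le k\le d .
\end{equation}
Then
\begin{equation}\label{eq:epi}
\inf_\mu\ \sum_{S\in\cC}\beta_S\,
\exp\Big(-\frac2d\,I_\mu(\theta;X|X_S)\Big)\ \le\ 1+(\bb-1)(3v)^{1/3}.
\end{equation}
\end{theorem}

Since the parameter is bounded, \eqref{eq:v} places no moment condition on the
noise. It measures the size of the noise relative to the cube. To see the
analogy with the EPI, note that for a prior with a density the exponential
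in~\eqref{eq:epi} is the ratio $\cN(\theta|X)/\cN(\theta|X_S)$ of conditional
entropy powers. As $v\to0$ the inequality takes the form
\[
\frac1{\cN(\theta|X)}\ \ge\ \sum_S\frac{\beta_S}{\cN(\theta|X_S)} .
\]
The prior has to be chosen: at a point mass the sum in~\eqref{eq:epi} equals
$\bb$.

For the proof we fix $\lambda$ and set
\[
\cI(\mu)=\sum_S\lambda_S\,I_\mu(\theta;X|X_S),
\]
a concave and non-negative function of the prior.

\subsection{Essential Sets and Balanced Couplings}

We use a version of the essential families of dimension
theory~\cite{engelking}.

\begin{definition}[Essential Sets]
A non-empty compact set $K\subset[-1,1]^d$ is \emph{$k$-essential} if, for all
continuous $\phi_1,\dots,\phi_k:K\to[-1,1]$, some $\theta\in K$ satisfies
$\theta_i=\phi_i(\theta)$ for $1\le i\le k$.
\end{definition}

Two properties are immediate.
\begin{itemize}
\item[(E1)] The cube is $d$-essential, by Brouwer's theorem.
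\item[(E2)] If $K$ is $k$-essential, $k\ge1$, and $\phi:K\to[-1,1]$ is
continuous, then $K_\phi=\{\theta\in K:\theta_k=\phi(\theta)\}$ is
$(k-1)$-essential. Indeed, continuous functions from $K_\phi$ to $[-1,1]$
extend to $K$ by Tietze's theorem.
\end{itemize}

Fix a $k$-essential set $K$ with $k\ge1$. Let $\Gamma$ be the set of
probability measures on $[0,1]\times K$ whose first marginal is uniform. It is
convex, and compact and metrizable in the weak topology. We call
$\nu\in\Gamma$ a \emph{step coupling} if
$\nu(du,d\theta)=du\,\mu_u(d\theta)$, where $u\mapsto\mu_u$ is a step function
whose values are finitely supported priors on $K$. It is
\emph{$\ell$-admissible} if, in addition, $\cI(\mu_u)\ge\ell$ for all $u$.
Because $\cI$ is concave, the $\ell$-admissible couplings form a convex set.

\begin{lemma}[Balanced Coupling]\label{le:bal}
Suppose that every $(k-1)$-essential subset of $K$ carries a prior $\mu$ with
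$\cI(\mu)\ge\ell$. Let $\sigma:\Gamma\times[0,1]\times K\to[-1,1]$ be
continuous and let $\delta>0$. Then there is an $\ell$-admissible coupling
$\nu$ such that
\[
\int\big|\theta_k-\sigma(\nu,u,\theta)\big|\,d\nu(u,\theta)<\delta .
\]
\end{lemma}

\begin{proof}
We follow the pattern of the Fan-Browder fixed point theorem~\cite{browder}.
Let
\[
e(\nu,\nu')=\int\big|\theta_k-\sigma(\nu,u,\theta)\big|\,d\nu'(u,\theta),
\]
which is continuous in $\nu$ and affine in $\nu'$.

Fix $\nu\in\Gamma$. Partition $[0,1]$ into intervals on which
$\sigma(\nu,\cdot,\theta)$ varies by less than $\delta$, uniformly in
$\theta$, and pick a point $u_i$ in each. By (E2), the set
$\{\theta\in K:\theta_k=\sigma(\nu,u_i,\theta)\}$ carries a prior with
$\cI\ge\ell$. Using that prior on the $i$-th interval gives an
$\ell$-admissible $\nu'$ with $e(\nu,\nu')<\delta$.

By compactness there are $\ell$-admissible $\nu_1,\dots,\nu_r$ such that the
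open sets $\{\nu:e(\nu,\nu_i)<\delta\}$ cover $\Gamma$. Define
\[
\chi_i(\nu)=\frac{(\delta-e(\nu,\nu_i))_+}{\sum_j(\delta-e(\nu,\nu_j))_+}.
\]
The map $t\mapsto\big(\chi_i(\sum_jt_j\nu_j)\big)_i$ sends the simplex of
probability vectors continuously into itself, so it has a fixed point $t$. The
coupling $\nu=\sum_it_i\nu_i$ is $\ell$-admissible, and $t_i>0$ only if
$e(\nu,\nu_i)<\delta$. Hence $e(\nu,\nu)=\sum_it_i\,e(\nu,\nu_i)<\delta$.
\end{proof}

\subsection{The Bias of the Pivots}

Given a step coupling $\nu$, draw $(U,\theta)\sim\nu$ and then draw $X$ from
the model at $\theta$. The entropies $h(U|X_S)=-I(U;X_S)$ and $h(U|X)$ are
finite, since $\theta$ takes finitely many values. Let $g_S$ and $G$ be as in
Lemma~\ref{le:pivot} with $Y=X$, $Y_S=X_S$ and $t_S=0$. Define the biases
\[
b_S=\E[g_S\,|\,U,\theta],\qquad B=\E[G\,|\,U,\theta]=\sum_Sc_Sb_S .
\]

Given $(U,\theta)$, the $X_j$ are independent and $g_S$ is a function of
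$X_S$. Lemma~\ref{le:drop}, applied conditionally to $g_S-b_S$, gives
\[
\E G^2\le\E B^2+\sum_S\lambda_S\big(1-\E b_S^2\big).
\]
Since $B^2\le\bb\sum_S\lambda_Sb_S^2$, we get
$\E G^2\le1+(1-1/\bb)\,\E B^2$. Lemma~\ref{le:pivot} now yields
\begin{equation}\label{eq:gain}
\sum_S\lambda_S\,I(U;X|X_S)\ \ge\ \Lambda(\lambda)
-\frac12\ln\Big(1+\big(1-1/\bb\big)\,\E B^2\Big).
\end{equation}

We need two more estimates. By Jensen's and Minkowski's inequalities,
\begin{equation}\label{eq:four}
\E B^4\le\E G^4\le3\Big(\sum_Sc_S\Big)^4\le3\bb^2 .
\end{equation}
Since $g_S$ is centered, of unit variance and independent of $X_S$,
\eqref{eq:v} gives
\begin{equation}\label{eq:corr}
\E[B\theta_k]=\E[G\theta_k]
=\sum_Sc_S\,\E\big[g_S(\theta_k-\hat\theta_{S,k})\big]\le\sqrt{\bb v}.
\end{equation}

The plan is to find a coupling in which $\theta_k$ is nearly the sign of $B$,
so that~\eqref{eq:corr} controls $\E|B|$. As $B$ need not depend continuously
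on $\nu$, we use the following approximation, proved in
Appendix~\ref{ap:cont}.

\begin{lemma}[A Continuous Surrogate]\label{le:cont}
For every $\eta>0$ there is a continuous function
$\tilde B:\Gamma\times[0,1]\times K\to\R$ such that
$\E|\tilde B(\nu,U,\theta)-B|\le\eta$ for every step coupling $\nu$.
\end{lemma}

\subsection{Proof of the Generalized EPI}

\begin{proof}[Proof of Theorem~\ref{th:epi}]
Let $\kappa=\Lambda(\lambda)-\frac12\ln\big(1+(\bb-1)(3v)^{1/3}\big)$. We show
by induction on $k$ that every $k$-essential set $K$ satisfies
\begin{equation}\label{eq:ind}
\sup\{\cI(\mu):\mu\text{ is a prior on }K\}\ \ge\ k\kappa .
\end{equation}
For $k=0$ this holds because $\cI\ge0$.

Let $k\ge1$, $\ell<(k-1)\kappa$ and $\eta>0$. Take $\tilde B$ from
Lemma~\ref{le:cont}, and let $\sigma$ be $\tilde B/\eta$ clipped to $[-1,1]$.
The induction hypothesis allows us to apply Lemma~\ref{le:bal} with
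$\delta=\eta/(1+\|\tilde B\|_\infty)$. Let $\nu$ be the resulting
$\ell$-admissible coupling. Since $|\tilde B|\le\eta+\tilde B\sigma$
pointwise,
\[
\E|\tilde B|\le\eta+\E[\tilde B\sigma]\le2\eta+\E[\tilde B\theta_k].
\]
Replacing $\tilde B$ by $B$ costs at most $\eta$ on each side. So
$\E|B|\le4\eta+\sqrt{\bb v}$ by~\eqref{eq:corr}. H\"older's inequality
and~\eqref{eq:four} give
\[
\E B^2\le(\E|B|)^{2/3}(\E B^4)^{1/3}
\le\big(4\eta+\sqrt{\bb v}\big)^{2/3}(3\bb^2)^{1/3}.
\]
The right side tends to $\bb\,(3v)^{1/3}$ as $\eta\to0$. Let $\mu$ be the law
of $\theta$ under $\nu$. By~\eqref{eq:chain} and~\eqref{eq:gain},
\[
\cI(\mu)=\sum_S\lambda_S\,I(U;X|X_S)+\int_0^1\cI(\mu_u)\,du
\ \ge\ \kappa-o(1)+\ell .
\]
Letting $\eta\to0$ and $\ell\to(k-1)\kappa$ proves~\eqref{eq:ind}.

Now let $L(\mu,\lambda)=\sum_S\lambda_SI_\mu(\theta;X|X_S)-d\Lambda(\lambda)$.
By (E1) and~\eqref{eq:ind}, for every $\lambda$,
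\[
\sup_\mu L(\mu,\lambda)\ge-\frac d2\ln\big(1+(\bb-1)(3v)^{1/3}\big).
\]
The function $L$ is concave in $\mu$, and is convex and continuous in
$\lambda$, which ranges over a compact simplex. Under these conditions Fan's
minimax theorem~\cite{fan} states that
$\sup_\mu\min_\lambda L=\min_\lambda\sup_\mu L$. Evaluating $\min_\lambda L$
by~\eqref{eq:dual} gives~\eqref{eq:epi}.
\end{proof}

\section{Estimation in Impulsive Noise Environments: Sharp Bounds at Every
Sample Size}
\label{sec:cr}

\subsection{A Universal Lower Bound}

\begin{theorem}[Universal Finite-Sample Bound]\label{th:univ}
Consider IID observations from a continuous model
$\{P_\theta\}_{\theta\in\Theta}$, $\Theta\subset\R^d$, and let $1\le n<m$.
\begin{itemize}
\item[(i)] If $\Theta=[-1,1]^d$ and some estimator based on $X^n$
satisfies~\eqref{eq:v}, then
\[
R_{n,m}\ \ge\ \frac d2\ln\frac{m}{n+(m-n)(3v)^{1/3}} .
\]
\item[(ii)] If $\Theta$ contains arbitrarily large cubes and some estimator
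$\hat\theta(X^n)$ satisfies
\begin{equation}\label{eq:tight}
\lim_{t\to\infty}\,\sup_{\theta\in\Theta}\,
P_\theta\big(\|\hat\theta-\theta\|>t\big)=0,
\end{equation}
then
\begin{equation}\label{eq:univ}
R_{n,m}\ \ge\ \frac d2\ln\frac mn .
\end{equation}
Additive Gaussian noise on $\R^d$ gives equality.
\item[(iii)] If $\Theta$ has an interior point and $\theta\mapsto P_\theta$ is
one-to-one, then $\liminf_{n\to\infty}nR_n\ge d/2$.
\end{itemize}
\end{theorem}

Part (ii) covers $X_j=\theta+N_j$ for every noise that has a density, because
translation is continuous in $L^1$. It also covers noise whose law, and even
whose tail index, varies continuously with $\theta$ within a tight family. It
applies to quantized observations, to scale families with $\theta$ the
logarithm of the scale, and to Poisson observations with $\theta$ the square
root of the intensity. Part (iii) shows that the familiar rate $d/(2n)$ is a
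lower bound with no differentiability at all.

\begin{proof}
For (i), apply Theorem~\ref{th:epi} to all subsets of size $n$ with
$\beta_S=1/\binom{m-1}{n-1}$, so that $\bb=m/n$. By symmetry every term
contains the same information $I_\mu(\theta;X^m|X^n)$, and this is at most
$R_{n,m}$.

For (ii), restrict the model to a cube of side $2L$, rescale that cube to
$[-1,1]^d$, and clip the rescaled estimator to it. For every $t>0$,
condition~\eqref{eq:v} holds with
\[
v=(t/L)^2+4\sup_\theta P_\theta\big(\|\hat\theta-\theta\|>t\big).
\]
Let $L\to\infty$ and then $t\to\infty$ in (i). Equality for Gaussian noise is
property (3).

For (iii) we may assume $\Theta=[-1,1]^d$. Fix $t>0$. The pairs with
$\|\theta-\theta'\|\ge t$ form a compact set. Hence there are events
$A_1,\dots,A_r$ and $a>0$ such that
$\max_i|P_\theta(A_i)-P_{\theta'}(A_i)|\ge a$ for all such pairs. Let
$\hat\theta$ match the empirical frequencies of these events as closely as
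possible in the maximum norm. By Chebyshev's inequality,
$P_\theta(\|\hat\theta-\theta\|\ge t)\le r/(na^2)$. So~\eqref{eq:v} holds with
$v=v_n\to0$, and (i) gives
$R_n\ge\frac{d}{2(n+1)}\big(1-(3v_n)^{1/3}\big)$.
\end{proof}

\subsection{Additive Noise: Monotone Convergence to the Cramer-Rao Bound}

Let $X_j=\theta+N_j$ with $\Theta=\R^d$ and independent noise vectors $N_j$.
As in~\cite{faf}, we take them in the class $\cV$ of vectors with a positive
density, a finite differential entropy and $\E\ln(1+\|N\|)<\infty$. This class
contains the isotropic stable laws for all $0<\alpha\le2$.

For $S\subset[m]$ with least element $j$, let
$\Delta_S=(N_i-N_j)_{i\in S\setminus\{j\}}$ and define
\[
H_S=h(N_j|\Delta_S)=\sum_{i\in S}h(N_i)-h(\Delta_S),
\qquad \cN_S=\frac1{2\pi e}\,e^{2H_S/d}.
\]
These are finite: $h(\Delta_S)$ is bounded above by the logarithmic moments
and below by $h(\Delta_S|N_j)$. For IID noise we write $H_n$ and $\cN_n$ when
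$|S|=n$. The next lemma identifies $H_S$ as the posterior entropy under a flat
prior. Its second part is a form of a result of Liang and Barron~\cite{lb}.

\begin{lemma}[Flat Prior]\label{le:flat}
If $\theta$ has an isotropic Cauchy prior of scale $L$, then
$h(\theta|X_S)\to H_S$ as $L\to\infty$. For IID noise, $R_{n,m}=H_n-H_m$.
\end{lemma}

\begin{proof}
Observing $X_S$ is the same as observing $(X_j,\Delta_S)$, so
$h(\theta|X_S)=H_S+h(\theta)-h(X_j|\Delta_S)$. The prior density $c$ satisfies
$c(x)/c(x+y)\le(1+\|y\|/L)^{d+1}$. Therefore
\[
h(\theta)\le h(X_j|\Delta_S)\le-\E\ln c(\theta+N_j)
\le h(\theta)+(d+1)\,\E\ln(1+\|N_j\|/L).
\]
This proves the limit, and with property (1) it gives $R_{n,m}\ge H_n-H_m$.

Conversely, let $p$ be the noise density and
$M_n(x^n)=\int\prod_{j\le n}p(x_j-t)\,dt$. Then $M_n(X^n)$ is the density of
$\Delta_{[n]}$ at its observed value. So the predictor $M_m/M_n$ has constant
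risk $H_n-H_m$.
\end{proof}

\begin{theorem}[Monotonicity of the Posterior Entropy Power]\label{th:mono}
Let $N_1,N_2,\dots$ be independent vectors in $\cV$.
\begin{itemize}
\item[(i)] If $(\cC,\beta)$ satisfies~\eqref{eq:pack}, then
\[
\frac1{\cN_{[m]}}\ \ge\ \sum_{S\in\cC}\frac{\beta_S}{\cN_S}.
\]
\item[(ii)] For IID noise, $(n+1)\cN_{n+1}\le n\cN_n$ for all $n\ge1$;
equivalently, $R_n\ge\frac d2\ln(1+\frac1n)$. Equality holds for some $n$ if
and only if the noise is Gaussian.
\item[(iii)] For IID noise, $n\cN_n\to(\det\J)^{-1/d}$. The limit is zero if
the Fisher information is infinite.
\end{itemize}
\end{theorem}

For $m=2$ and singletons, $H_{[2]}=h(N_1)+h(N_2)-h(N_2-N_1)$, and (i) is
Shannon's EPI. Part (iii) is classical for smooth models~\cite{cb}; it is
included to identify the limit of the monotone sequence. Together, (ii) and
(iii) give the identity
\begin{equation}\label{eq:sum}
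\sum_{n\ge1}\Big[R_n-\frac d2\ln\Big(1+\frac1n\Big)\Big]
=\frac d2\ln\Big(\cN_1\,(\det\J)^{1/d}\Big),
\end{equation}
in which every term is non-negative. The deficit in Stam's isoperimetric
inequality is thus the total excess risk over Gaussian noise. For scalar
Cauchy noise it is $\frac12\ln(4\pi/e)\approx0.77$ nats.

\begin{proof}
Translation invariance makes the pivots unbiased, so no fixed point is needed.
Choose an orthonormal basis of $\R^d$. For $1\le k\le d$, let $U_S^k$ be the
$k$-th coordinate of $N_{\min S}$. Let $Y_S^k$ consist of $\Delta_S$ and the
first $k-1$ coordinates of $N_{\min S}$. By the chain rule,
$H_S=\sum_kh(U_S^k|Y_S^k)$. Each term is bounded above and the sum is finite,
so each term is finite.

Both $Y_S^k$ and $U_S^k-U_{[m]}^k$ are functions of $Y_{[m]}^k$. Hence
Lemma~\ref{le:pivot} applies with $U=U^k_{[m]}$ and $Y=Y^k_{[m]}$. The pivot
$g_S$ is a centered function of $N_S$ alone, so $\E G^2\le1$ by
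Lemma~\ref{le:drop}. Taking $\tau=1$ and summing over $k$ gives
\[
\sum_S\lambda_S\big(H_S-H_{[m]}\big)\ge d\,\Lambda(\lambda).
\]
With~\eqref{eq:dual}, this proves (i). The leave-one-out case gives the
inequality in (ii), and Gaussian noise gives equality.

Suppose conversely that equality holds for some $n$. Then
Lemma~\ref{le:pivot} is an equality for $k=1$ and $\tau=1$, and necessarily
$\E G^2=1$. The pivot $g_S$ does not depend on which element of $S$ serves as
the reference, so it is the same symmetric function of $N_S$ for all $S$. The
equality case of Lemma~\ref{le:drop} gives $g_S=\sum_{j\in S}\psi(N_j)$ for
some $\psi$. By the equality case of Lemma~\ref{le:pivot},
$\psi(N_1)-\psi(N_2)$ is a function of $\Delta_{[m]}$. Since the density is
positive, it follows that
\[
\psi(x+t)-\psi(x)=\psi(y+t)-\psi(y)\qquad\text{for almost all }(x,y,t).
\]
The vectors $t$ for which $\psi(\cdot+t)-\psi$ is almost everywhere constant
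form a subgroup of full measure, hence all of $\R^d$. The constant is additive
and measurable in $t$, hence linear. So
$\psi(x)=\langle a,x\rangle+a_0$ almost everywhere.

But $g_S$ depends only on $\Delta_S$ and the first coordinate of $N_{\min S}$,
and it is not constant. Thus $a$ is a non-zero multiple of the first basis
vector. Since $g_S$ is normal, Cram\'er's decomposition theorem shows that the
first coordinate of the noise is normal. The basis was arbitrary, so the noise
is Gaussian.

Part (iii) is proved in Appendix~\ref{ap:lim}.
\end{proof}

We now return to the quality measure of~\cite{faf}. Let $p_\alpha$ be the
density with characteristic function $e^{-\|\omega\|^\alpha/\alpha}$. The
$\alpha$-power $\mathsf P_\alpha(W)$ of a non-zero vector $W$ is the solution
$P$ of $-\E\ln p_\alpha(W/P)=h(p_\alpha)$; the left side decreases in $P$. One
sets $\mathsf P_\alpha(0)=0$, and $\mathsf P_\alpha(W)=\infty$ if the
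expectation diverges. A constant estimator is perfect at one value of
$\theta$, so a bound for all estimators must involve the worst case over
$\theta$.

\begin{corollary}[CR Bound for the $\alpha$-Power]\label{co:alpha}
For IID noise in $\cV$, any $0<\alpha\le2$ and any estimator
$\hat\theta(X^n)$,
\[
\sup_\theta\mathsf P_\alpha(\hat\theta-\theta)
\ \ge\ e^{(H_n-h(p_\alpha))/d}
\ \ge\ e^{-h(p_\alpha)/d}\sqrt{\frac{2\pi e}{n(\det\J)^{1/d}}}.
\]
If $n=1$ and the noise has characteristic function
$e^{-\gamma^\alpha\|\omega\|^\alpha}$, the first bound equals
$\alpha^{1/\alpha}\gamma$ and is attained by $\hat\theta=X_1$.
\end{corollary}

For stable noise with $1<\alpha<2$, the bound stated in~\cite{faf} is
$(\alpha\kappa_\alpha)^{1/\alpha}\gamma$ with $\kappa_\alpha<1$. The corollary
gives the exact minimax value.

\begin{proof}
Let $P$ be larger than the supremum. Under the prior of Lemma~\ref{le:flat},
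Gibbs' inequality gives
\[
h(\theta|X^n)\le-\E\ln\big[P^{-d}p_\alpha\big((\theta-\hat\theta)/P\big)\big]
\le h(p_\alpha)+d\ln P .
\]
Letting $L\to\infty$ proves the first bound. The second follows from
Theorem~\ref{th:mono}. The stable noise has the density $p_\alpha$ scaled by
$\alpha^{1/\alpha}\gamma$, which gives the last claim.
\end{proof}

\subsection{The Role of the Global Hypothesis}

The following example is not used elsewhere. It shows that~\eqref{eq:univ} is
a global statement, which smoothness of the likelihood alone cannot deliver.

Let $\theta$ range over a closed Riemannian manifold of dimension $d$. Let
$X_j=\exp_\theta(w_j)$, where $w_j$ is a Gaussian tangent vector of covariance
$tI$ conditioned on $\|w_j\|\le t^{1/3}$. Predict $X_2$ by the analogous law
centered at $X_1$, with covariance $2tI$ and cut-off $2t^{1/3}$. As $t\to0$
the cut-offs contribute less than any power of $t$. In normal coordinates the
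volume density is $1-\frac16\mathrm{Ric}(w,w)+O(\|w\|^3)$, and
\[
\mathrm{dist}(X_1,X_2)^2=\|w_1-w_2\|^2-\tfrac13\mathrm{Rm}(w_1,w_2,w_2,w_1)
+O\big((\|w_1\|+\|w_2\|)^5\big).
\]
Taking expectations, with $\mathrm{Scal}$ the scalar curvature, the risk is
\[
\frac d2\ln2+\Big(\frac16-\frac13-\frac1{12}\Big)t\,\mathrm{Scal}(\theta)
+O(t^{3/2})
=\frac d2\ln2-\frac t4\,\mathrm{Scal}(\theta)+O(t^{3/2}),
\]
uniformly in $\theta$. On a round sphere of dimension $d\ge2$, the Gaussian
value is therefore beaten at every $\theta$.

On a torus with any metric, the same construction can be carried out on the
universal cover $\R^d$, where $\hat\theta=X_1$ satisfies~\eqref{eq:tight}. So
Theorem~\ref{th:univ} forbids $\mathrm{Scal}>0$ everywhere. The case $n=1$ of
that theorem thus contains the known result of Schoen-Yau~\cite{sy} and
Gromov-Lawson~\cite{gl} that tori carry no metric of positive scalar
curvature.

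\section{Conclusion}
\label{sec:con}

We studied the limits of learning a parameter when the noise has no moments
and need not be additive. Under logarithmic loss there is a single bound for
all continuous models on $\R^d$ that satisfy~\eqref{eq:tight}. It depends only
on the dimension and the sample size, and Gaussian noise attains it. The bound
comes from an EPI in which addition of random variables is replaced by the
combination of independent observations. In additive noise, the optimal
performance approaches the CR bound monotonically, and the total cost of
non-Gaussianity is given by~\eqref{eq:sum}.

Some questions remain. We do not claim that the boundary term $(3v)^{1/3}$ is
optimal. The prior in Theorem~\ref{th:epi} comes from a fixed point and is not
explicit. Finally, we have characterized the case of equality only for
additive noise.

\appendices

\section{A Continuous Surrogate for the Bias}
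\label{ap:cont}

\begin{proof}[Proof of Lemma~\ref{le:cont}]
Let $P_{S,\theta}$ be the law of $X_S$. Choose a dense sequence $\theta^i$ in
$K$ and put $Q_S=\sum_{i\ge1}2^{-i}P_{S,\theta^i}$. By continuity, each
$P_{S,\theta}$ with $\theta\in K$ has a density $p_{S,\theta}$ with respect to
$Q_S$, and $\theta\mapsto p_{S,\theta}$ is continuous in $L^1(Q_S)$. Define
\[
M_S(\nu,u)=\int_{[0,u]\times K}p_{S,\theta}\,d\nu\ \in L^1(Q_S).
\]
This map is $1$-Lipschitz in $u$. It is continuous in $\nu$ for two reasons:
$\nu(\{u\}\times K)=0$, and $p_{S,\theta}$ is a uniform limit in $L^1(Q_S)$ of
finite sums $\sum_i\chi_i(\theta)p_{S,\theta^i}$ with continuous $\chi_i$. So
it is jointly continuous.

For $\delta>0$ and a Lipschitz function $\zeta:[0,1]\to\R$, let
\[
\tilde F_S=\frac{M_S(\nu,u)}{M_S(\nu,1)+\delta},\qquad
\tilde b_S(\nu,u,\theta)=\int\zeta(\tilde F_S)\,p_{S,\theta}\,dQ_S .
\]
The function $\zeta(\tilde F_S)$ is uniformly bounded, and depends
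continuously on $(\nu,u)$ in $L^1(Q_S)$. Hence $\tilde b_S$ is continuous.

For a step coupling, $X_S$ has density $M=M_S(\nu,1)$, and
$F_S(u|\cdot)=M_S(\nu,u)/M$. Evaluating at $(U,X_S)$,
\[
\E|F_S-\tilde F_S|\le\int\frac{\delta}{M+\delta}\,M\,dQ_S\le\delta .
\]
Since $F_S(U|X_S)$ is uniform,
\[
\E|\tilde b_S-b_S|\le\E\big|\zeta(\tilde F_S)-\Phi^{-1}(F_S)\big|
\le\delta\,\mathrm{Lip}(\zeta)+\|\zeta-\Phi^{-1}\|_{L^1(0,1)} .
\]
Choose $\zeta$ and then $\delta$ so that the right side is at most
$\eta/\sqrt{\bb}$, and set $\tilde B=\sum_Sc_S\tilde b_S$.
\end{proof}

\section{The Limit of the Posterior Entropy Power}
\label{ap:lim}

We prove Theorem~\ref{th:mono}(iii). Write $\Delta=\Delta_{[n]}$. Assume first
that the Fisher information is finite, that is, $\sqrt p\in H^1(\R^d)$. Let
$s=-\nabla p/p$, so that $\J=\E[ss^{\mathsf T}]$ is positive definite.

\underline{Lower bound:} Stam's inequality in matrix form~\cite{dct} states
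that $h(W)\ge\frac12\ln\det(2\pi e\,\J(W)^{-1})$. Apply it to the law of $N_1$
given $\Delta$. That law has score $\sum_js(N_j)$, so its Fisher matrices
average to $n\J$. Concavity of $\ln\det$ gives $n\cN_n\ge(\det\J)^{-1/d}$.

\underline{Upper bound:} Translate the noise so that each coordinate has
median zero. Let $T$ be the coordinatewise lower median of $N_1,\dots,N_n$.
Each $N_j-T$ is a function of $\Delta$, so $H_n=h(T|\Delta)$.

Let $\psi$ be a smooth compactly supported vector field minus its mean, close
to $s$ in $L^2(p)$. Then $A=\E\nabla\psi=\E[\psi s^{\mathsf T}]$ and
$V=\E[\psi\psi^{\mathsf T}]$ are close to $\J$. Define
\[
W(u)=\frac1n\sum_{j\le n}\psi(N_j-T+u).
\]
The function $W$ is determined by $\Delta$, and $W(T)$ is centered with
covariance $V/n$.

Fix a small $\eta>0$, and choose $r>0$ with
$4r\,\mathrm{Lip}(\nabla\psi)\le\eta$. Let $\Omega$ be the event, determined
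by $\Delta$, that $\|\nabla W(u)-A\|\le\eta$ for all $\|u\|\le r$. On $\Omega$
the map $W$ is one-to-one on this ball and $|\det\nabla W|\ge a_\eta$, where
$a_\eta\to|\det A|$ as $\eta\to0$. The event
$\mathcal E=\Omega\cap\{\|T\|\le r\}$ occurs whenever $\|T\|\le r$ and
$\|\nabla W(T)-A\|\le\eta/2$. Chebyshev's inequality therefore gives
$\Pr(\mathcal E^c)=O(1/n)$.

Let $c$ be the standard Cauchy density on $\R^d$ and $\varphi_{V/n}$ the
centered normal density of covariance $V/n$. The function
\[
q(u|\Delta)=(1-\eta)\,a_\eta\,\mathbf 1_\Omega\,\mathbf 1_{\{\|u\|\le r\}}\,
\varphi_{V/n}(W(u))+\eta\,c(u)
\]
has integral at most one. By Gibbs' inequality,
\[
H_n\le\Pr(\mathcal E)\Big[\frac12\ln\det\frac{2\pi V}{n}
-\ln\big((1-\eta)a_\eta\big)\Big]+\frac d2
+\E\Big[\mathbf 1_{\mathcal E^c}\ln\frac1{\eta\,c(T)}\Big].
\]
Each coordinate of the median satisfies
$\ln(1+|T_k|)\le\frac2n\sum_j\ln(1+\|N_j\|)$. These averages are uniformly
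integrable, so the last term tends to zero. Also
$\Pr(\mathcal E^c)\ln n\to0$. Letting $n\to\infty$, then $\eta\to0$, and then
$\psi\to s$, we obtain
\[
\limsup_{n\to\infty}\Big(H_n+\frac d2\ln n\Big)
\le\frac12\ln\det(2\pi e\,\J^{-1}),
\]
which is the required bound.

\underline{Infinite Fisher information:} Add to each $N_j$ an independent
Gaussian vector of covariance $tI$. The new noise lies in $\cV$ and has a
finite Fisher matrix $\J_t$. Conditioning on the added vectors shows that
$H_n$ has not decreased, so $\lim_nn\cN_n\le(\det\J_t)^{-1/d}$. For $t\le1$ we
have $\J_t\succeq\J_1\succ0$, and $\operatorname{tr}\J_t\to\infty$ as $t\to0$
by lower semicontinuity of the Fisher information. Hence
$\det\J_t\to\infty$, and the limit is zero. \hfill$\square$

\begin{thebibliography}{99}

\bibitem{sousa} E.~S. Sousa, ``Performance of a spread spectrum packet radio
network link in a Poisson field of interferers,'' \emph{IEEE Trans. Inf.
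Theory}, vol.~38, 1992.

\bibitem{win} M.~Z. Win, P.~C. Pinto, and L.~A. Shepp, ``A mathematical theory
of network interference and its applications,'' \emph{Proc. IEEE}, vol.~97,
2009.

\bibitem{stam} A.~J. Stam, ``Some inequalities satisfied by the quantities of
information of Fisher and Shannon,'' \emph{Inf. Control}, vol.~2, 1959.

\bibitem{dct} A.~Dembo, T.~M. Cover, and J.~A. Thomas, ``Information theoretic
inequalities,'' \emph{IEEE Trans. Inf. Theory}, vol.~37, 1991.

\bibitem{faf} J.~Fahs and I.~Abou-Faycal, ``Information measures, inequalities
and performance bounds for parameter estimation in impulsive noise
environments,'' arXiv:1609.00832, 2016.

\bibitem{rissanen} J.~Rissanen, ``Universal coding, information, prediction,
and estimation,'' \emph{IEEE Trans. Inf. Theory}, vol.~30, 1984.

\bibitem{cb} B.~S. Clarke and A.~R. Barron, ``Information-theoretic
asymptotics of Bayes methods,'' \emph{IEEE Trans. Inf. Theory}, vol.~36, 1990.

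\bibitem{aslan} M.~Aslan, ``Asymptotically minimax Bayes predictive
densities,'' \emph{Ann. Statist.}, vol.~34, 2006.

\bibitem{yb} Y.~Yang and A.~Barron, ``Information-theoretic determination of
minimax rates of convergence,'' \emph{Ann. Statist.}, vol.~27, 1999.

\bibitem{aras} E.~Aras, K.-Y. Lee, A.~Pananjady, and T.~A. Courtade, ``A
family of Bayesian Cram\'er-Rao bounds, and consequences for log-concave
priors,'' arXiv:1902.08582, 2019.

\bibitem{lb} F.~Liang and A.~Barron, ``Exact minimax strategies for predictive
density estimation, data compression, and model selection,'' \emph{IEEE Trans.
Inf. Theory}, vol.~50, 2004.

\bibitem{tm} K.~Takanashi and K.~McAlinn, ``An entropy-energy identity for
predictive Kullback-Leibler regret in infinitely divisible location models,''
arXiv:2605.27253, 2026.

\bibitem{lk} X.~Li and F.~Komaki, ``Improved nearly minimax prediction for
independent Poisson processes under Kullback-Leibler loss,''
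arXiv:2209.14618, 2022.

\bibitem{kybm} A.~M. Kagan, T.~Yu, A.~Barron, and M.~Madiman, ``Contribution
to the theory of Pitman estimators,'' \emph{J. Math. Sci.}, vol.~199, 2014.

\bibitem{abbn} S.~Artstein, K.~M. Ball, F.~Barthe, and A.~Naor, ``Solution of
Shannon's problem on the monotonicity of entropy,'' \emph{J. Amer. Math.
Soc.}, vol.~17, 2004.

\bibitem{mb} M.~Madiman and A.~Barron, ``Generalized entropy power
inequalities and monotonicity properties of information,'' \emph{IEEE Trans.
Inf. Theory}, vol.~53, 2007.

\bibitem{rioul} O.~Rioul, ``Yet another proof of the entropy power
inequality,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, 2017.

\bibitem{sy} R.~Schoen and S.-T. Yau, ``On the structure of manifolds with
positive scalar curvature,'' \emph{Manuscripta Math.}, vol.~28, 1979.

\bibitem{gromov} M.~Gromov, ``Four lectures on scalar curvature,''
arXiv:1908.10612, 2019.

\bibitem{engelking} R.~Engelking, \emph{Dimension Theory}. North-Holland,
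1978.

\bibitem{browder} F.~E. Browder, ``The fixed point theory of multi-valued
mappings in topological vector spaces,'' \emph{Math. Ann.}, vol.~177, 1968.

\bibitem{fan} K.~Fan, ``Minimax theorems,'' \emph{Proc. Nat. Acad. Sci.
U.S.A.}, vol.~39, 1953.

\bibitem{gl} M.~Gromov and H.~B. Lawson, ``Spin and scalar curvature in the
presence of a fundamental group. I,'' \emph{Ann. of Math.}, vol.~111, 1980.

\end{thebibliography}

\end{document}
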